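# The bound $p_c(\mathbb Z^2)\le 5/8$ for site percolation, and the connectivity of super-tree random measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perkins and Sénizergues proved that the support of the critical planar $B$-ary super-tree random measure with Poisson offspring percolates for large $B$, assuming that the site percolation threshold of $\mathbb Z^2$ is below $1-e^{-1}=0.632\ldots$. We prove $p_c(\mathbb Z^2)\le 5/8$. This improves the previous bound $0.666894$ and makes their theorem unconditional. We also remove the Poisson hypothesis in the critical case for $d\ge3$, show that it cannot be removed for $d=2$, and extend their total disconnectedness theorem to a range of offspring means that is optimal up to a constant factor.

## 1. Introduction

### The model

Fix integers $d,B\ge2$ and an offspring variable $Z\in\mathbb Z_+$ with mean $\mu>1$ and finite variance. Consider a Galton–Watson tree with this offspring law. The root occupies $Q=[0,1]^d$. Each child independently occupies a uniformly chosen one of the $B^d$ closed subcubes of its parent's cube. Thus particles of generation $k$ occupy *level-$k$ cubes*, of side $B^{-k}$. Put
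$$K=\bigcap_{k\ge0}\ \bigcup\{\text{occupied level-}k\text{ cubes}\}.$$
By [PS, Lemma 4.1], $K$ is the support of the $B$-ary classical super-tree random measure, a model originating in [ADHP]. The parameter $\beta$ of [PS] is given by $\mu=B^{2/\beta}$. The *critical case* is $\mu=B^d$.

A subset of $Q$ *percolates* if it contains a connected set meeting both $\{x_1=0\}$ and $\{x_1=1\}$. We write TD for "totally disconnected". Critical probabilities of graphs always refer to site percolation.

### Previous results

Perkins and Sénizergues proved the following.

* [PS, Theorem 1.5]. Let $Z$ be Poisson and $B$ large. Then $K$ percolates with positive probability for $\beta\le 2/d+\varepsilon(d,B)$, provided that either $d\ge3$, or $d=2$ and
$$p_c(\mathbb Z^2)<1-e^{-1}.\tag{1}$$
* [PS, Theorem 1.9]. If $\mu\le B^{(d+1)/2}$, then $K$ is a.s. TD.

They suggested that the Poisson assumption should be unnecessary, and that the second condition may be sharp.

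Numerically $p_c(\mathbb Z^2)\approx0.5927$, but (1) had not been proved. Wierman [W] obtained the upper bound $0.679492$. The best previous bound I know of is $0.666894$, due to Wierman and Oberly [WO]. Both use the substitution method and computer calculation.

### New results

**Theorem 1.** $p_c(\mathbb Z^2)\le 5/8$. In particular (1) holds, and [PS, Theorem 1.5] is unconditional in every dimension $d\ge2$.

Let $\mathcal L^d$ be the graph on $\mathbb Z^d$ in which $x\sim y$ if $\|x-y\|_\infty=1$ and $x_i=y_i$ for some $i$. Set
$$c_d=-\log(1-p_c(\mathcal L^d)).$$
Since $\mathcal L^2=\mathbb Z^2$, Theorem 1 gives $c_2\le\log(8/3)<0.981$. For $d\ge3$ we have $p_c(\mathcal L^d)\le p_c(\mathbb Z^3)<1/2$ by [CR], so $c_d<\log2$.

**Theorem 2.** In each of the following cases, $K$ percolates with positive probability and is a.s. not TD on $\{K\neq\emptyset\}$.

* **(a)** $c>c_d$, $B\ge B_0(d,c)$, and $k\,\mathbb P(Z\ge k)\ge cB^d$ for some integer $k$. The last condition may be replaced by: $Z$ is Poisson or constant, and $\mu\ge cB^d$.
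* **(b)** $d\ge3$, $B\ge B_0(d)$, and $Z$ is arbitrary with $\mu\ge B^d$.
* **(c)** $B\ge2$, and $Z$ is arbitrary with $\mu>B^d$.

The constants $B_0$ do not depend on the offspring law.

Call $x,y\in\mathbb Z^d$ $*$-*adjacent* if $\|x-y\|_\infty=1$, and let $p_d^*$ be the corresponding critical probability. Then $p_d^*\ge1/(3^d-1)$. Also $p_2^*=1-p_c(\mathbb Z^2)$ by [R], so $p_2^*\ge3/8$.

**Theorem 3.** Let $0<c<p_d^*$ and $B\ge B_1(d,c)$. For every offspring law with $\mu\le cB^d$, the set $K$ is a.s. TD.

So the condition $\mu\le B^{(d+1)/2}$ is not sharp in any dimension $d\ge2$. For Poisson offspring and large $B$, [PS] located the percolation threshold $\beta_c$ in $(2/d,\,4/(d+1)]$, conditionally on (1) when $d=2$. Theorems 2 and 3 give
$$\beta_c(d,B)=\frac2d+\Theta\Big(\frac1{\log B}\Big)\qquad(B\to\infty).$$

For geometric offspring in the plane we find the threshold exactly.

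**Theorem 4.** Let $d=2$, let $B\ge2$, and let $Z$ be geometric, on $\{0,1,\dots\}$ or on $\{1,2,\dots\}$. Then $K$ is a.s. TD if and only if $\mu\le B^2$.

Hence the behaviour of the critical planar model depends on the offspring law. The geometric law is the one that describes the genealogy of super-Brownian motion [PS, Theorem 3.7]. Theorem 4 therefore weakens the evidence for the conjecture in [PS] that the support of planar super-Brownian motion is not TD. We prove nothing about super-Brownian motion itself.

### Tools

Besides textbook facts, we use the following results.

* **(F1)** In subcritical site percolation on $\mathbb Z^d$, with nearest-neighbour or $*$-adjacency, the diameter of the cluster of the origin has an exponential tail [M, AB].
* **(F2)** In fractal percolation, each of the $B^d$ subcubes of a retained cube is retained independently with probability $p$. Let $p_c(B,d)$ be the threshold above which the limit set percolates with positive probability. Then $p_c(B,d)<1$ [CCD], and $p_c(B,d)\to p_c(\mathcal L^d)$ as $B\to\infty$ [FG].
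* **(F3)** If $K$ percolates with positive probability, then $K$ is a.s. not TD on $\{K\ne\emptyset\}$ [PS, Lemma 7.1].

We also use the obvious coupling under which $K$ grows when $Z$ increases stochastically.

## 2. Proof of Theorem 1

We interpolate between the square lattice and a self-dual model by placing a random vertex in each face, and we compare pivotal probabilities. This scheme is the enhancement method of Aizenman and Grimmett [AG]; see Grimmett and Li [GL] for its use with facial vertices. The new ingredient is a rule for sharing each pivotal site among its faces, which loses very little.

Fix $n\ge2$ and form a plane graph from:

* the *sites* $\{1,\dots,n\}^2$, with nearest-neighbour edges;
* a *centre* in each of the $(n-1)^2$ unit squares, joined to the four corners of that square;
* four *terminals* $\mathsf W,\mathsf N,\mathsf E,\mathsf S$, each joined to all sites on the corresponding side, and joined to one another in an outer 4-cycle.

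Every bounded face is a triangle. Colour $\mathsf W,\mathsf E$ black and $\mathsf N,\mathsf S$ white. By the Hex lemma, for every black and white colouring of the other vertices exactly one of two things happens. Either a black path joins $\mathsf W$ to $\mathsf E$ (*black wins*), or a white path joins $\mathsf N$ to $\mathsf S$ (*white wins*).

Colour sites black with probability $p$ and centres black with probability $q$, independently. Let $\Phi(p,q)$ be the probability that black wins. A quarter turn combined with an exchange of colours gives
$$\Phi(\tfrac12,\tfrac12)=\tfrac12.\tag{2}$$
A site or centre is *pivotal* if changing its colour changes the winner. By Russo's formula,
$$\partial_p\Phi=\sum_{\text{sites }v}\mathbb P(v\text{ pivotal}),\qquad \partial_q\Phi=\sum_{\text{centres }f}\mathbb P(f\text{ pivotal}).\tag{3}$$

### The sharing rule

Suppose that the site $v$ is pivotal. Give a vertex $u\ne v$ the *label* $\tau\in\{\mathsf W,\mathsf N,\mathsf E,\mathsf S\}$ if a monochromatic path avoiding $v$ joins $u$ to $\tau$. Since $v$ is pivotal, each vertex has at most one label.

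Let $f$ be a centre adjacent to $v$, and let $v,x,z,y$ be the corners of its square in cyclic order. Then $x,f,y$ are consecutive neighbours of $v$. Write down their labels in this order, omitting unlabelled vertices. Let $w(v,f)\in\{0,1,2\}$ be the number of changes of label in this list.

If $v$ is not pivotal, set $w(v,f)=0$. In both cases $w(v,f)$ does not depend on the colour of $v$.

**Lemma 5.** For every site $v$, $\ \sum_{f\sim v}w(v,f)\le4\cdot\mathbf 1\{v\text{ pivotal}\}$.

*Proof.* Let $v$ be pivotal, and list its labelled neighbours in cyclic order. We claim that each label occupies an interval of this cyclic list.

If not, there are labelled neighbours $u_1,u_2,u_3,u_4$, in cyclic order, such that $u_1,u_3$ have a label $\tau$ and $u_2,u_4$ do not have that label. A path from $u_1$ to $u_3$ through vertices labelled $\tau$ forms, together with $v$, a cycle separating $u_2$ from $u_4$. But the vertices carrying the other three labels form a connected set, because the other three terminals form a path. This set contains $u_2,u_4$ and avoids the cycle, a contradiction.

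The cyclic list therefore has at most four changes of label. The arcs $(x,f,y)$ for different $f$ overlap only at endpoints, so no change is counted twice. ∎

**Lemma 6.** Let $\frac12\le p<1$. For every centre $f$,
$$\sum_{v\sim f}\mathbb E\,w(v,f)\ \ge\ 4\Big(\frac qp+\frac{1-q}{1-p}+\frac1p\Big)\,\mathbb P(f\text{ pivotal}).$$

*Proof.* Call $f$ together with its four corners the *block*. We condition throughout on all colours outside the block. Call a colouring $\chi$ of the four corners *active* if it makes $f$ pivotal.

Let $\chi$ be active. When $f$ is black, a self-avoiding winning black path passes through $f$. It enters and leaves $f$ through opposite corners, since otherwise it could bypass $f$. The same holds for white. Therefore:

* $\chi$ is one of the two checkerboard colourings, each of which has probability $\pi=p^2(1-p)^2$;
* each corner $v$ has an *arm*, meaning a path from $v$ to a terminal whose vertices other than $v$ lie outside the block and have colour $\chi(v)$. The four arms end at four different terminals.

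In particular $\mathbb P(f\text{ pivotal})=\pi\cdot\#\{\text{active }\chi\}$. The arms are unaffected by recolouring the block.

To each active $\chi$ we attach eight events, each assigned to a corner $v$. As above, $z$ denotes the corner opposite to $v$, and $x,y$ denote the other two.

*Type I: one event for each corner $v$.* The event is that $x,y,z$ are coloured as in $\chi$ and that $f$ has colour $\chi(v)$.

On this event, if $v$ has colour $\chi(v)$, that colour wins through $v,f,z$ and the arms of $v$ and $z$. If $v$ has the other colour, the other colour wins through $x,v,y$ and the arms of $x$ and $y$. So $v$ is pivotal. The vertices $x,f,y$ have three different labels, so $w(v,f)=2$.

The event has probability $\pi q/p$ if $\chi(v)$ is black, and $\pi(1-q)/(1-p)$ if $\chi(v)$ is white. The four type I events thus contribute
$$4\pi\Big(\frac qp+\frac{1-q}{1-p}\Big).$$

*Type II: one event for each side of the square.* Let $\chi'$ be obtained from $\chi$ by exchanging the colours of the two endpoints of the side. It is not a checkerboard, so the winner under $\chi'$ does not depend on the colour of $f$. Let $v$ be the endpoint that has the winning colour under $\chi'$, and let $x$ be the other endpoint. The event, assigned to $v$, is that $x,y,z$ are coloured as in $\chi'$.

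On this event $x$ and $z$ have colour $\chi(v)$, and $y$ has the other colour. If $v$ has colour $\chi'(v)$, that colour wins, by the choice of $v$. If $v$ has colour $\chi(v)$, then $\chi(v)$ wins through $v,x,z$ and the arms of $v$ and $z$. So $v$ is pivotal. The vertex $x$ is labelled through the arm of $z$, and $y$ is labelled through its own arm. These labels differ, so $w(v,f)\ge1$.

The event has probability $p^2(1-p)$ or $p(1-p)^2$. Both are at least $\pi/p$, because $p\ge\frac12$. The four type II events thus contribute at least $4\pi/p$.

*Disjointness.* The events assigned to a given corner $v$ are pairwise disjoint, even when both checkerboards are active. Indeed, on each of them $z$ has colour $\chi(z)$, and this determines $\chi$. On the type I event, neither of the two corners adjacent to $v$ has the colour of $z$. On a type II event exactly one of them does, and that corner identifies the side.

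We may therefore add all the contributions. Averaging over the colours outside the block proves the lemma. ∎

### Integration

By (3) and Lemmas 5 and 6, for $\frac12\le p<1$,
$$\partial_p\Phi\ \ge\ \Big(\frac{1+q}p+\frac{1-q}{1-p}\Big)\partial_q\Phi=\frac{1+q(1-2p)}{p(1-p)}\,\partial_q\Phi .\tag{4}$$
For $p\in[\frac12,\frac58]$ define $q(p)\in[0,1]$ by
$$p+p(1-p)\,q(p)=\tfrac58 .$$
Then $q(\frac12)=\frac12$, $q(\frac58)=0$, and
$$q'(p)=-\frac{1+q(p)(1-2p)}{p(1-p)}.$$
By (4), $\Phi(p,q(p))$ is nondecreasing. By (2), $\Phi(\frac58,0)\ge\frac12$.

When $q=0$ all centres are white. So in ordinary site percolation with parameter $5/8$, the $n\times n$ box is crossed with probability at least $1/2$, for every $n$. If $5/8<p_c(\mathbb Z^2)$, this probability would tend to $0$ by (F1). Theorem 1 follows. ∎

## 3. Folding

From now on distances and diameters are taken in the $\ell^\infty$ norm, and $Q_x=x+Q$ for $x\in\mathbb Z^d$. A *continuum* is a nonempty compact connected set.

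A *configuration* is a map $n:\mathbb Z^d\to\mathbb Z_+$, and $|n|=\sum_xn(x)$. Let
$$K[n]=\bigcup_x\ \bigcup_{i\le n(x)}(x+K_{x,i}),$$
where the $K_{x,i}$ are independent copies of $K$. Given the first $k$ generations, $B^kK[n]$ has the law of $K[n']$, where $n'$ records the numbers of generation-$k$ particles in the level-$k$ cubes.

Consider the property

**(N)** For some finite configuration $n$, the set $K[n]$ is not TD with positive probability.

**Lemma 7.** Assume (N). There is $C<\infty$ such that for every $k\ge0$ there is a configuration $n$ with these properties:

* $n$ is supported on the row $\{0,\dots,B^k-1\}\times\{0\}^{d-1}$, and $|n|\le C\mu^k$;
* with positive probability, $K[n]$ contains a continuum meeting $\{x_1=0\}$ and $\{x_1=B^k\}$.

*Proof.* Let $n^0$ be as in (N). After permuting coordinates, there are $j\ge0$ and $i\in\mathbb Z$ such that, with some probability $\alpha>0$, the set $B^jK[n^0]$ contains a continuum meeting $\{x_1=i\}$ and $\{x_1=i+1\}$.

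Put $C=2|n^0|\mu^j/\alpha$. By Markov's inequality, generation $j+k$ has more than $C\mu^k$ particles with probability at most $\alpha/2$. Condition on this generation, rescale and translate. We obtain a deterministic $n^1$ with $|n^1|\le C\mu^k$ that has the second property in the statement.

Now apply the continuous map
$$\varphi(x)=\big(\operatorname{dist}(x_1,2B^k\mathbb Z),\ \operatorname{dist}(x_2,2\mathbb Z),\dots,\operatorname{dist}(x_d,2\mathbb Z)\big).$$
It sends each of the hyperplanes $\{x_1=0\}$ and $\{x_1=B^k\}$ into itself. It sends each unit cube $Q_x$ isometrically onto a cube of the row. The law of $K$ is invariant under the symmetries of $Q$. Hence $\varphi(K[n^1])$ has the law of $K[n]$ for some $n$ supported on the row, with $|n|=|n^1|$. ∎

**Lemma 8.** Assume (N), and suppose that $\mathbb P(Z\ge M)>0$ for some integer $M>\max(\mu,2B)$. Then $K$ percolates with positive probability.

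*Proof.* Let $n_k$ be the configuration of Lemma 7, viewed as prescribed numbers of particles in the row of level-$k$ cubes along an edge of $Q$. Define $n_{k-1},\dots,n_0$ on the corresponding rows by
$$n_{l-1}(D)=\Big\lceil M^{-1}\sum_{D'\subset D}n_l(D')\Big\rceil .$$
If generation $l-1$ dominates $n_{l-1}$, then with positive conditional probability generation $l$ dominates $n_l$.

Since $|n_{l-1}|\le|n_l|/M+B^{l-1}$, we have
$$|n_1|\le M\Big(C(\mu/M)^k+\frac B{M-B}\Big).$$
For large $k$ this is at most $M$, so $n_0(Q)\le1$. Thus, starting from one particle, generation $k$ dominates $n_k$ with positive probability. The conclusion follows from the choice of $n_k$. ∎

In particular, for every unbounded offspring law, percolation with positive probability is equivalent to failure of TD with positive probability. This equivalence was left open in [PS].

## 4. Proof of Theorem 2

As in [PS], we embed a fractal percolation. We compare total numbers of children rather than occupied cubes, which makes the embedding available for general offspring laws.

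For $\lambda>0$, let
$$T=Z_1+\dots+Z_N,\qquad N\sim\mathrm{Poi}(\lambda),\qquad V\sim\mathrm{Poi}(\lambda B^d),$$
where $N$ and the copies $Z_i$ of $Z$ are independent.

**Lemma 9.** Suppose that for some $\lambda>0$ and some $p\in(p_c(B,d),1]$,
$$\mathbb P(T\ge t)\ge p\,\mathbb P(V\vee1\ge t)\qquad\text{for all integers }t\ge1.\tag{5}$$
Then (N) holds.

*Proof.* Condition (5) says that $T$ stochastically dominates $e\cdot(V\vee1)$, where $e$ is Bernoulli$(p)$ and independent of $V$.

Place independent $\mathrm{Poi}(\lambda)$ numbers of particles in the level-1 cubes of $Q$, and declare $Q$ retained. We prune descendants and retain cubes level by level. A cube is a *candidate* if its parent is retained. The induction hypothesis is as follows: given all retention decisions at levels below $l$, the level-$l$ candidates hold independent $\mathrm{Poi}(\lambda)$ numbers of unpruned particles, whose offspring have not been examined.

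For each level-$l$ candidate $D$, reveal the total number $T_D$ of children of these particles, but not their positions. With extra randomness, independently for each $D$, construct a copy $(e_D,V_D)$ of $(e,V)$ satisfying $e_D(V_D\vee1)\le T_D$. Retain $D$ if $e_D=1$. Keep the first $e_DV_D$ children and prune the rest.

Given the retention decisions, the $V_D$ are independent $\mathrm{Poi}(\lambda B^d)$ variables. Poisson splitting gives the induction hypothesis at level $l+1$.

The retained cubes form a fractal percolation with parameter $p$. Each retained cube of level at least 1 is occupied, because $T_D\ge1$. So the set generated by the initial particles contains the limit set of this fractal percolation. Conditioning on the initial numbers of particles gives (N). ∎

By Lemmas 8 and 9 and (F3), it suffices to verify (5) and to find $M$. We may first replace $Z$ by a stochastically smaller variable.

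**Proof of (a).** Choose $c_d<a<a'<c$, and put $p=1-e^{-a}$ and $\rho=a/a'<1$. By (F2), $p>p_c(B,d)$ for large $B$.

The integer $k$ in the hypothesis satisfies $k\ge cB^d$. Decreasing $Z$, we may assume that $Z=k$ with probability $r=a'B^d/k<1$, and $Z=0$ otherwise. For large $B$ we can then take $M=k$.

Let $\lambda=a/r$. Then $T/k\sim\mathrm{Poi}(a)$ and $V\sim\mathrm{Poi}(\rho k)$. For $1\le t\le k$ we have $\mathbb P(T\ge t)=p$, so (5) holds.

Now let $(j-1)k<t\le jk$ with $j\ge2$. For a constant $C=C(a)$,
$$\mathbb P(T\ge t)\ge e^{-a}a^j/j!\ge e^{-Cj\log j}.$$
Chernoff's bound gives
$$\mathbb P(V\ge t)\le e^{-kI(j-1)},\qquad I(u)=u\log(u/\rho)-u+\rho.$$
The function $I$ is positive on $[1,\infty)$ and $I(u)\sim u\log u$. Hence $I(j-1)\ge\gamma j\log j$ for all $j\ge2$, with $\gamma=\gamma(\rho)>0$. So (5) holds once $cB^d\gamma\ge C$.

Finally, let $Z$ be Poisson or constant with $\mu\ge cB^d$. Fix $c'\in(c_d,c)$ and put $k=\lceil(c+c')B^d/2\rceil$. Then $k\,\mathbb P(Z\ge k)\ge c'B^d$ for large $B$, so the case just proved applies with $c'$. ∎

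**Proof of (b) and (c).** Write $b=B^d$. We may assume that $Z$ is not constant. In (b), constant $Z$ is covered by (a) with $c=1$. In (c), multiply $Z$ by an independent Bernoulli variable whose parameter is close enough to 1. There is now an integer $M>\mu\ge b\ge2B$ with $\mathbb P(Z\ge M)>0$.

Put $\alpha=\frac12$ if $\mu=b$, and $\alpha=1$ if $\mu>b$. By (F2), $p_c(B,d)<\alpha$ in case (c), and also in case (b) once $B\ge B_0(d)$. Fix $B$, the offspring law, and $p\in(p_c(B,d),\alpha)$. We prove (5) for large integers $\lambda$.

By the central limit theorem or the law of large numbers,
$$\lim_{\lambda\to\infty}\mathbb P\big(T\ge b(\lambda+2)\big)=\alpha,\qquad \lim_{m\to\infty}\mathbb P(Z_1+\dots+Z_m\ge bm)=\alpha.\tag{6}$$
The first limit gives (5) for all $t\le b(\lambda+2)$.

For larger $t$, put $J=\lceil V/b\rceil$. If $k\ge\lambda+3$ and $j>b(k-1)$, then
$$\frac{\mathbb P(V=j+b)}{\mathbb P(V=j)}\le\Big(\frac\lambda{k-1}\Big)^b\le\Big(\frac\lambda{k-1}\Big)^2\le\frac\lambda{k+1}=\frac{\mathbb P(N=k+1)}{\mathbb P(N=k)}.$$
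Summing over $j\in(b(k-1),bk]$ shows that $\mathbb P(N=k)/\mathbb P(J=k)$ is nondecreasing for $k\ge\lambda+3$. Hence so is the ratio of tails $\mathbb P(N\ge k)/\mathbb P(J\ge k)$. At $k=\lambda+3$, both tails tend to $\frac12$ as $\lambda\to\infty$. Therefore
$$\mathbb P(N\ge k)\ge(1-o(1))\,\mathbb P(J\ge k)\quad\text{uniformly in }k\ge\lambda+3.$$

For $t>b(\lambda+2)$, take $k=\lceil t/b\rceil\ge\lambda+3$. By the second limit in (6), uniformly in $t$,
$$\mathbb P(T\ge t)\ge\mathbb P(N\ge k)\inf_{m\ge k}\mathbb P(Z_1+\dots+Z_m\ge bm)\ge(\alpha-o(1))\,\mathbb P(V\ge t).$$
This proves (5). ∎

## 5. Proof of Theorem 3

We use a standard consequence of the cut-wire theorem [N, Theorem 5.2].

**(W)** If $C$ is a continuum, $g:C\to\mathbb R$ is continuous and $g(C)\supset[s,t]$, then $g(C')=[s,t]$ for some subcontinuum $C'$.

Take $g$ to be the distance to a point $z\in C$. It follows that if $\operatorname{diam}C\ge r$, then $z$ lies in a subcontinuum of diameter at least $r$ contained in the closed ball of radius $r$ about $z$.

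Let $\Pi(x)$, $x\in\mathbb Z^d$, be independent $\mathrm{Poi}(\lambda)$ variables, and let $F=K[\Pi]$. For an integer $L\ge1$ and $y\in\mathbb Z^d$, define
$$E_L(y)=\{F\text{ contains a continuum of diameter}\ge L/2\text{ that meets }LQ_y\},$$
and put $\theta_L(\lambda)=\mathbb P(E_L(0))$.

The continuum may be taken within distance $L/2$ of $LQ_y$. So $E_L(y)$ depends only on the particles whose initial cube lies in $Ly+[-L,2L]^d$. This has two consequences:

* events $E_L(y)$ whose indices are at mutual distance at least 3 are independent;
* $\theta_L$ is continuous in $\lambda$, and $\theta_L(0)=0$.

We prove two inequalities between $\theta_L$ and $\theta_B$. Both are uniform in $\lambda$ and in the offspring law.

**Step 1.** *There is $\varepsilon=\varepsilon(d)\in(0,1)$ such that, for $B\ge L$,*
$$\theta_L(\lambda)\le\varepsilon\quad\Longrightarrow\quad\theta_B(\lambda)\le(B+2)^d\,2^{-B/(2L)}.\tag{7}$$

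Let the continuum $C$ witness $E_B(0)$. Then $E_L(y)$ holds for every $y$ such that $LQ_y$ meets $C$. These $y$ form a $*$-connected set with at least $k=\lceil B/(2L)\rceil$ elements. This set contains one of the at most $(B+2)^d$ indices for which $LQ_y$ meets $BQ$.

At most $A^k$ $*$-connected sets of size $k$ contain a given point, where $A=A(d)$. Each has at least $k/3^d$ points at mutual distance at least 3. Hence $\theta_B\le(B+2)^d(A\varepsilon^{1/3^d})^k$, and (7) follows for small $\varepsilon$.

**Step 2.** Consider site percolation with parameter $c$. Let $\psi(L)$ be the probability that the union of the cubes $Q_x$ over the $*$-cluster of the origin has diameter at least $(L-3)/2$. *If $\mu\le cB^d$, then*
$$\theta_L(\lambda)\le(3L)^d\big(\psi(L)+\theta_B(\lambda)\big).\tag{8}$$

Assume $\lambda>0$. Let $T_x$ be the total number of children of the particles starting in $Q_x$. We may write
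$$F=\bigcup_x\bigcup_{i\le T_x}Y_{x,i}.$$
Here the sets $Y_{x,i}$, $i\ge1$, are independent of each other and of $(T_x)$. Each is distributed as the set generated by one child placed uniformly in $Q_x$.

Let $V_x\sim\mathrm{Poi}(\lambda B^d)$ be independent of each other and of everything else, and put
$$F'=\bigcup_x\bigcup_{i\le V_x}Y_{x,i}.$$
By Poisson splitting, $BF'$ has the same law as $F$.

Call $x$ *heavy* if $T_x>V_x$. These events are independent, and
$$\mathbb P(T_x>V_x)\le\mathbb ET_x\cdot\mathbb E\frac1{V_x+1}\le\frac{\lambda\mu}{\lambda B^d}\le c.$$
Let $H$ be the union of the heavy cubes. Then $F\subset F'\cup H$, and distinct components of $H$ are at distance at least 1.

Suppose that $C\subset[-L/2,3L/2]^d$ witnesses $E_L(0)$. There are two cases.

* Some subcontinuum of $C$ of diameter at least $\frac12$ avoids $H$. It then lies in $F'$ and meets one of the $(3L)^d$ unit cubes in $[-L,2L]^d$. This has probability at most $(3L)^d\theta_B(\lambda)$.
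* There is no such subcontinuum. Then $C$ meets a component $H_0$ of $H$. Moreover $C$ stays within distance $\frac34$ of $H_0$: otherwise (W), with $g=\operatorname{dist}(\cdot,H_0)$ and the interval $[\frac14,\frac34]$, would put us in the first case. So $\operatorname{diam}H_0\ge(L-3)/2$, and $H_0$ contains a unit cube in $[-L,2L]^d$. This has probability at most $(3L)^d\psi(L)$.

This proves (8).

**Step 3.** Since $c<p_d^*$, (F1) lets us choose $L=L(d,c)$ with $(3L)^d\psi(L)\le\varepsilon/2$. Put $\delta=\varepsilon/(2(3L)^d)$. Choose $B_1\ge L$ so that the right side of (7) is less than $\delta$ for all $B\ge B_1$.

For such $B$, (8) and (7) show that $\theta_B(\lambda)\le\delta$ implies $\theta_B(\lambda)<\delta$. So the continuous function $\theta_B$ never takes the value $\delta$. Since $\theta_B(0)=0$,
$$\theta_B(\lambda)<\delta<1\qquad\text{for all }\lambda.\tag{9}$$

Suppose that $K$ is not TD with positive probability. Lemma 7 with $k=1$ gives $\theta_B(1)>0$. For an integer $m$, the set $F$ at intensity $m$ is the union of $m$ independent copies at intensity 1. Thus
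$$\theta_B(m)\ge1-(1-\theta_B(1))^m\to1,$$
contradicting (9). ∎

## 6. Proof of Theorem 4

If $\mu>B^2$, apply Theorem 2(c). It remains to prove that $K$ is a.s. TD when $\mu\le B^2$.

**Reduction.** The geometric law on $\{0,1,\dots\}$ with mean $\mu$ has generating function $h(s)=1/(1+\mu(1-s))$ and extinction probability $\eta=1/\mu$. Conditionally on survival, the particles with infinite lines of descent form a Galton–Watson tree with generating function
$$\frac{h(\eta+(1-\eta)s)-\eta}{1-\eta}=\frac s{1+(\mu-1)(1-s)}.$$
This is the geometric law on $\{1,2,\dots\}$ with mean $\mu$. Only these particles contribute to $K$, so it suffices to treat the law on $\{0,1,\dots\}$. By monotonicity we may take $\mu=B^2$.

**A Markov chain on the tree of squares.** Give each particle an independent weight $\xi\sim\mathrm{Exp}(1)$, and let it have $\mathrm{Poi}(B^2\xi)$ children. This realises the offspring law.

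Start with $r$ particles in $Q$, and call the resulting set $K_r$. For a level-$k$ square $D$, let $\Lambda_D$ be the total weight of the generation-$k$ particles occupying $D$. Thus $D$ is occupied if and only if $\Lambda_D>0$.

Given the particles and weights up to level $k$, the subsquares of $D$ receive independent $\mathrm{Poi}(\Lambda_D)$ numbers of particles. So $(\Lambda_D)$ is a Markov chain indexed by the tree of squares, with conditionally independent children. Its transition law from $\lambda$ has Laplace transform
$$u\mapsto\exp\Big(-\frac{\lambda u}{1+u}\Big).$$
This is the law at time $\frac12$ of the squared Bessel process of dimension zero,
$$dX_t=2\sqrt{X_t}\,dW_t,\qquad X_0=\lambda.$$
This equation has a unique strong solution, zero is absorbing, and $\mathbb P(X_t>0)=1-e^{-\lambda/(2t)}$ [RY, Chapter XI].

In particular, a given level-$k$ square is occupied with probability at most $\mathbb E\Lambda_Q/k=r/k$. Every point lies in at most four level-$k$ squares, so each fixed point is a.s. not in $K_r$. Hence
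$$\text{a.s., }K_r\text{ contains no corner of any square of any level.}\tag{10}$$

**A reflection coupling.** Let $X$ and $X'$ be solutions driven by $W$ and $-W$ respectively. Put $R=\sqrt X$ and $R'=\sqrt{X'}$. While both are positive, Itô's formula gives
$$dR=dW-\frac{dt}{2R},\qquad dR'=-dW-\frac{dt}{2R'}.$$
The noise cancels in the sum, and
$$\frac d{dt}(R+R')^2=-(R+R')\Big(\frac1R+\frac1{R'}\Big)\le-4.$$

Use this coupling, run for time $\frac12$, independently along every edge of the tree of squares, starting from $\Lambda'_Q=\Lambda_Q$. We obtain two copies $(\Lambda_D)$ and $(\Lambda'_D)$ of the chain, with limit sets $K_r$ and $K'_r$.

If a level-$k$ square $D$ is occupied in both copies, then so are all its ancestors, and
$$0<\Big(\sqrt{\Lambda_D}+\sqrt{\Lambda_D'}\Big)^2\le4\Lambda_Q-2k.$$
So for $k\ge2\Lambda_Q$, no level-$k$ square is occupied in both copies.

**Planarity.** Suppose that $K_r$ contains a continuum joining the left and right sides of $Q$. By (10), at every level there is a left–right path of occupied squares in which consecutive squares share a side. Likewise, a continuum in $K'_r$ joining the top and bottom sides gives a top–bottom path of this kind in the second copy.

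Two such paths at the same level have a square in common. So the two crossing events a.s. do not both occur. They have equal probability by symmetry, and therefore
$$\mathbb P(K_r\text{ percolates})\le\tfrac12\qquad\text{for every }r.\tag{11}$$

If $K$ were not TD with positive probability, Lemma 7 with $k=0$ would give an $r$ with $\mathbb P(K_r\text{ percolates})>0$. Since $K_{mr}$ is the union of $m$ independent copies of $K_r$, it would percolate with probability tending to 1 as $m\to\infty$. This contradicts (11). ∎
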